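\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniqueness in the even $L_p$-Minkowski problem]{A short proof of uniqueness at the threshold in the even $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n+1-p_0$ be the infimum of the first even eigenvalue of the Hilbert--Brunn--Minkowski operator over origin-symmetric convex bodies in $\R^{n+1}$. We give a short proof of the theorem of He and Liu that no smooth body attains this infimum, and that smooth even solutions of the $L_p$-Minkowski problem are unique for $p_0\le p<1$ but not for $-n-1<p<p_0$. Uniqueness is derived directly from the eigenvalue bound, through a monotonicity inequality with a cubic error. It needs no Brunn--Minkowski type inequality, no polytopes and no continuity method.
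\end{abstract}

\maketitle

\section{Introduction}

Given a positive function $f$ on the unit sphere $S^n\subset\R^{n+1}$, $n\ge1$, Lutwak's $L_p$-Minkowski problem \cite{Lut} asks for a convex body whose support function $h$ satisfies
\begin{equation}\label{eq:MA}
h^{1-p}\det D^2h=f,\qquad D^2h:=\nabla^2h+h\,\Id .
\end{equation}
The case $p=1$ is Minkowski's problem, and $p=0$ prescribes the cone volume measure. For even $f$ and $0\le p<1$, uniqueness of the even solution is closely tied to the $L_p$-Brunn--Minkowski inequality conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}; see \cite{Mil25} for an account.

Let $\cK_e$ be the class of origin-symmetric convex bodies with nonempty interior. Let $\cK^k_{+,e}$ consist of those with $h_K\in C^k(S^n)$ and $D^2h_K>0$, and let $C^2_e$ be the space of even $C^2$ functions on $S^n$. Solutions of \eqref{eq:MA} are understood to be positive. A solution in $C^2_e$ is the support function of a body in $\cK^2_{+,e}$, because $D^2h$ is nowhere singular and is positive definite at a minimum of $h$.

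Kolesnikov and Milman \cite{KM} studied the linearization of \eqref{eq:MA}. For $K\in\cK^2_{+,e}$ write $h=h_K$, $H=D^2h$ and $(H^{ij})=H^{-1}$. The Hilbert--Brunn--Minkowski operator is
\[
L_Kz=H^{ij}\big(D^2(hz)\big)_{ij}-nz=H^{ij}(hz_{ij}+2h_iz_j).
\]
Let $\lambda_{1,e}(-L_K)$ be its first nonzero eigenvalue on even functions, and define $p_0$ by
\[
\inf_{K\in\cK^2_{+,e}}\lambda_{1,e}(-L_K)=n+1-p_0 .
\]
It is shown in \cite{KM} that $0\le p_0<1$. As in \cite{HL}, this is part of the setting, and we use nothing else about the value of $p_0$. Our purpose is to give a simpler proof of the main theorem of He and Liu \cite[Theorem 3]{HL}.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $p\in[p_0,1)$; in particular, $p=p_0$ is allowed. For every positive even smooth $f$, equation \eqref{eq:MA} has exactly one smooth even solution.
\item[(ii)] If $K\in\cK^{2,\alpha}_{+,e}$ with $0<\alpha<1$, in particular if $K\in\cK^4_{+,e}$, then
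\[
\lambda_{1,e}(-L_K)>n+1-p_0 .
\]
\item[(iii)] For each $p\in(-n-1,p_0)$ there are infinitely many pairwise non-proportional positive even smooth functions $f$ for which \eqref{eq:MA} has at least two smooth even solutions.
\end{enumerate}
\end{thm}

The main work is to pass from the eigenvalue bound, which is local, to uniqueness, which is global. Chen, Huang, Li and Liu \cite{CHLL} did this for $p>p_0$ by a priori estimates and the continuity method. Putterman \cite{Put} deduced the $L_p$-Brunn--Minkowski inequality from the eigenvalue bound by computing with strongly isomorphic polytopes and following the changes of their combinatorial type. He and Liu take that inequality as input, and treat its equality case with Caffarelli's regularity theory and the maximum principle. More recently, an OpenAI preprint \cite{OAI} proved the logarithmic Brunn--Minkowski inequality, which gives $p_0=0$, and Liu, Sun and Xiong \cite{LSX} characterized equality. This can replace the local-to-global step, at the price of a much harder theorem. We use none of these results.

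The obstacle is that the $L_p$-interpolation of two smooth bodies need not be smooth, so the eigenvalue bound cannot be applied along it. The Minkowski segment $(1-s)K+sL$ stays smooth, but it is the wrong path. Our observation is that for two bodies at uniform distance $\eps$, taking the wrong path costs only $O(\eps^3)$, with a constant independent of curvature. Let $V$ denote volume and $S_K$ the surface area measure, and put
\[
N=n+1,\qquad
\ell(x)=\begin{cases}x^p/p,&p\neq0,\\ \log x,&p=0,\end{cases}\qquad
d\mu_K=\frac1N\,V(K)^{\frac pN-1}h_K^{1-p}\,dS_K .
\]
The function $\ell$ is increasing, and $\mu_K$ is invariant under dilations of $K$.

\begin{thm}\label{thm:cubic}
Let $p\in[p_0,1)$ and $0<\eps\le\frac12$. If $K,L\in\cK_e$ satisfy $|h_L-h_K|<\eps\min(h_K,h_L)$ on $S^n$, then
\[
\int_{S^n}\big(\ell(h_L)-\ell(h_K)\big)\,d(\mu_L-\mu_K)\le 6N\,V(K)^{p/N}\eps^3 .
\]
\end{thm}

No smoothness is assumed here, so we may apply the theorem to short pieces of the $L_p$-interpolation. The errors disappear as the pieces shrink, and (i) follows from (ii). We are not aware of an earlier appearance of Theorem \ref{thm:cubic} or of this argument.

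The remaining ideas are not new. Our proof of (ii) follows He and Liu in varying an extremal body and evaluating the resulting equation at a maximum point. We carry this out on the mixed volume form of the inequality \cite{KM,Put}, which S.~Wang \cite{Wang} varied in his independent treatment of equality for $p=0$. In that form the computation takes a few lines and involves only second derivatives. Existence is due to Chou and Wang \cite{CW}, and the argument for (iii) is Milman's \cite{Mil24}. We include proofs of both.

\section{The Minkowski problem and its variations}

All integrals are over $S^n$, and $d\theta$ is the spherical measure. We use two textbook facts \cite[Sections 3.4, 4.2 and 7.5]{Sch}.

\begin{enumerate}
\item[(A)] The class $\cK^\infty_{+,e}$ is dense in $\cK_e$ for the Hausdorff metric. In this metric $V(K)$ is continuous and $S_K$ is weakly continuous.
\item[(B)] For a positive even continuous function $q$, the Wulff shape
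\[
[q]=\{x\in\R^{n+1}: x\cdot\theta\le q(\theta)\text{ for all }\theta\in S^n\}\in\cK_e
\]
satisfies $h_{[q]}\le q$, with equality $S_{[q]}$-almost everywhere.
\end{enumerate}
Three more classical results are needed for existence and for (iii), but not for uniqueness or for (ii).
\begin{enumerate}
\item[(C)] Aleksandrov's lemma \cite[Lemma 2.1]{BLYZ}: if $(q_t-q_0)/t\to u$ uniformly as $t\to0$, then $\frac{d}{dt}\big|_{t=0}V([q_t])=\int u\,dS_{[q_0]}$.
\item[(D)] The Blaschke--Santal\'o inequality \cite{Sch}: $V(K)\int h_K^{-N}d\theta\le C_n$ for $K\in\cK_e$.
\item[(E)] Caffarelli's theorem \cite{Caf1,Caf2}: if $S_K$ has a positive $C^\alpha$ density, $0<\alpha<1$, then $h_K\in C^{2,\alpha}(S^n)$.
\end{enumerate}

For $h\in C^2_e$ put $\sigma(h)=\det D^2h$ and $V(h)=\frac1N\int h\,\sigma(h)\,d\theta$. These are polynomials in $h$, and we denote their derivatives at $h$ by primes. The support functions of bodies $K\in\cK^2_{+,e}$ form an open subset of $C^2_e$. For such $h=h_K$ we have $dS_K=\sigma(h)\,d\theta$, $V(K)=V(h)$ and
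\begin{equation}\label{eq:sigma}
\sigma_h'[hz]=\sigma(h)\,(nz+L_Kz).
\end{equation}
Define
\[
d\nu_K=\frac{h\,dS_K}{NV(K)},\qquad \bar z=\int z\,d\nu_K,\qquad
\langle\nabla y,\nabla z\rangle_K=hH^{ij}y_iz_j .
\]
Thus $\nu_K$ is a probability measure, and $d\mu_K=V(K)^{p/N}h^{-p}d\nu_K$.

The cofactor matrix of $D^2h$ is divergence free. Integration by parts, first for smooth $h$ and then by approximation, gives the standard identities
\begin{equation}\label{eq:parts}
V_h'[u]=\int u\,\sigma(h)\,d\theta,\qquad
\int y\,L_Kz\,d\nu_K=-\int\langle\nabla y,\nabla z\rangle_K\,d\nu_K .
\end{equation}
By the second identity, $\lambda_{1,e}(-L_K)$ is the largest $\lambda$ such that
\begin{equation}\label{eq:gap}
\int|\nabla z|_K^2\,d\nu_K\ge\lambda\int(z-\bar z)^2\,d\nu_K\qquad\text{for all }z\in C^2_e .
\end{equation}
The whole proof is expressed through the bilinear form
\begin{equation}\label{eq:Q}
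\begin{split}
Q_K(y,z)&=\int y\,\big(L_Kz+(N-p)(z-\bar z)\big)\,d\nu_K\\
&=(N-p)\int y\,(z-\bar z)\,d\nu_K-\int\langle\nabla y,\nabla z\rangle_K\,d\nu_K .
\end{split}
\end{equation}
Note that $\lambda_{1,e}(-L_K)\ge N-p$ exactly when $Q_K(z,z)\le0$ for all $z\in C^2_e$.

\begin{lemma}\label{lem:var}
Let $h_t$ be a $C^1$ path in $C^2_e$ of support functions of bodies $K_t\in\cK^2_{+,e}$, and let $\phi\in C^2_e$. Then
\[
\frac{d}{dt}\int\phi\,d\mu_{K_t}=V(K_t)^{p/N}\,Q_{K_t}\big(h_t^{-p}\phi,\ \partial_th_t/h_t\big).
\]
\end{lemma}

\begin{proof}
Put $z=\partial_th_t/h_t$. By \eqref{eq:sigma} and \eqref{eq:parts}, $\partial_t\log\sigma(h_t)=nz+L_{K_t}z$ and $\partial_t\log V(K_t)=N\bar z$. So the logarithmic derivative of the density of $\mu_{K_t}$ is
\[
(p-N)\bar z+(1-p)z+nz+L_{K_t}z=L_{K_t}z+(N-p)(z-\bar z).\qedhere
\]
\end{proof}

For $K\in\cK_e$ and an even continuous $\phi$, the \emph{$L_p$-path from $K$ in the direction $\phi$} is given by
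\begin{equation}\label{eq:path}
\ell(q_t)=\ell(h_K)+t\phi,\qquad K_t=[q_t],\qquad m(t)=\int\phi\,d\mu_{K_t}.
\end{equation}
It is defined at least for small $|t|$, and $\partial_tq_t=q_t^{1-p}\phi$. By (B) and (C),
\begin{equation}\label{eq:first}
\frac{d}{dt}\,\ell\big(V(K_t)^{1/N}\big)=m(t).
\end{equation}
If $K\in\cK^2_{+,e}$ and $\phi\in C^2_e$, then for small $|t|$ we have $K_t\in\cK^2_{+,e}$ and $h_{K_t}=q_t$. Lemma \ref{lem:var} then gives
\begin{equation}\label{eq:second}
m'(0)=V(K)^{p/N}Q_K(z,z),\qquad z=h_K^{-p}\phi .
\end{equation}

\begin{prop}[Chou--Wang]\label{prop:exist}
Let $-N<p<1$, let $f$ be positive, even and smooth, and let $K\in\cK_e$. Call $M\in\cK_e$ admissible if
\[
\int\ell(h_M)f\,d\theta\le a:=\int\ell(h_K)f\,d\theta .
\]
There is an admissible body of maximal volume, and the support function of one of its dilates is a smooth solution of \eqref{eq:MA}.
\end{prop}

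\begin{proof}
Take a maximizing sequence $M_j$ with $V(M_j)\ge V(K)$. By (D), we have $\int h_{M_j}^{-N}f\,d\theta\le C$. Suppose that the sequence is unbounded. Along a subsequence, $\pm R_je_j\in M_j$ with $R_j\to\infty$ and $e_j\to e\in S^n$, so $h_{M_j}\to\infty$ outside $e^\perp$. For $\delta>0$ the function $\ell(x)+\delta x^{-N}$ is bounded below on $(0,\infty)$, since $p>-N$. Fatou's lemma gives
\[
(\sup\ell)\int f\,d\theta\le a+C\delta .
\]
This is false for small $\delta$, because $a<(\sup\ell)\int f\,d\theta$. So the sequence is bounded. By Blaschke's selection theorem a subsequence converges. Its limit $M$ has positive volume and is an admissible maximizer.

Let $\phi$ be even and continuous with $\int\phi f\,d\theta=0$. By (B), the $L_p$-path from $M$ in the direction $\phi$ consists of admissible bodies. Hence $\int\phi\,d\mu_M=0$ by \eqref{eq:first}. As $\mu_M$ and $f$ are even, it follows that $h_M^{1-p}dS_M=cf\,d\theta$ for some $c>0$. The density $cfh_M^{p-1}$ of $S_M$ is positive and Lipschitz. So $h_M\in C^{2,\alpha}$ by (E), and $h_M$ is smooth by Schauder theory. Finally, $c^{-1/(N-p)}h_M$ solves \eqref{eq:MA}.
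\end{proof}

\section{The proof of the main theorem}

We prove Theorem \ref{thm:cubic}, and then parts (i) and (iii) of Theorem \ref{thm:main}. Part (ii) is proved in Section \ref{sec:eigen}, which does not depend on this section.

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The hypothesis is an open condition and both sides of the conclusion are continuous. So by (A) we may assume $K,L\in\cK^\infty_{+,e}$. Put $\phi=\ell(h_L)-\ell(h_K)$. For $s\in[0,1]$ let
\[
M_s=(1-s)K+sL\in\cK^\infty_{+,e},\qquad h_s=h_{M_s},\qquad
z=\frac{\partial_sh_s}{h_s}=\frac{h_L-h_K}{h_s}.
\]
Then $|z|\le\eps$. Since $h_L=h_s(1+(1-s)z)$ and $h_K=h_s(1-sz)$, we have
\[
h_s^{-p}\phi=\psi(z),\qquad\text{where }\psi(x)=\ell\big(1+(1-s)x\big)-\ell(1-sx).
\]
For $|x|\le\eps$ the derivative
\[
\psi'(x)=(1-s)\big(1+(1-s)x\big)^{p-1}+s(1-sx)^{p-1}
\]
lies between $(1+\eps)^{-1}$ and $(1-\eps)^{-1}$, because $0\le p<1$. Hence $|\psi'-1|\le2\eps$ on $[-\eps,\eps]$.

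Write $\nu=\nu_{M_s}$ and $v=\int(z-\bar z)^2d\nu\le\eps^2$. By the mean value theorem,
\[
\int\psi(z)(z-\bar z)\,d\nu=\int\big(\psi(z)-\psi(\bar z)\big)(z-\bar z)\,d\nu\le(1+2\eps)\,v .
\]
Since $p\ge p_0$, inequality \eqref{eq:gap} holds for $M_s$ with $\lambda=N-p$. Therefore
\[
\int\langle\nabla\psi(z),\nabla z\rangle_{M_s}d\nu=\int\psi'(z)\,|\nabla z|_{M_s}^2d\nu\ge(1-2\eps)(N-p)\,v .
\]
Substituting in \eqref{eq:Q} gives $Q_{M_s}(\psi(z),z)\le4\eps(N-p)v\le4N\eps^3$. As $M_s\subset\frac32K$, Lemma \ref{lem:var} yields
\[
\frac{d}{ds}\int\phi\,d\mu_{M_s}=V(M_s)^{p/N}Q_{M_s}(\psi(z),z)\le6N\,V(K)^{p/N}\eps^3 .
\]
Now integrate over $s\in[0,1]$.
\end{proof}

\begin{prop}\label{prop:mono}
Let $p\in[p_0,1)$, $K,L\in\cK_e$ and $\phi=\ell(h_L)-\ell(h_K)$. Then the function $m$ in \eqref{eq:path} is nonincreasing on $[0,1]$.
\end{prop}

\begin{proof}
For $t\in[0,1]$ the function $q_t$ lies between $h_K$ and $h_L$. So the volumes $V(K_t)$ are bounded, and $|\partial_t\log q_t|=|q_t^{-p}\phi|\le A$ for some constant $A>0$. Let $0\le s<t\le1$ with $\delta=t-s\le1/(4A)$. Then $e^{-A\delta}q_s\le q_t\le e^{A\delta}q_s$, and hence
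\[
e^{-A\delta}K_s\subset K_t\subset e^{A\delta}K_s .
\]
Thus Theorem \ref{thm:cubic} applies to $K_s$ and $K_t$ with $\eps=2A\delta$.

Since $\ell$ is increasing and $\ell(q_t)-\ell(q_s)=\delta\phi$, fact (B) gives
\[
\ell(h_{K_t})-\ell(h_{K_s})\ \begin{cases}\ \ge\delta\phi&\mu_{K_t}\text{-almost everywhere},\\ \ \le\delta\phi&\mu_{K_s}\text{-almost everywhere}.\end{cases}
\]
Consequently, with $C$ independent of $s$ and $t$,
\[
\delta\,\big(m(t)-m(s)\big)\le\int\big(\ell(h_{K_t})-\ell(h_{K_s})\big)\,d(\mu_{K_t}-\mu_{K_s})\le C\delta^3 .
\]
Now take any $0\le s<t\le1$ and divide $[s,t]$ into $k$ equal parts, with $k$ large. The increase of $m$ on each part is at most $C/k^2$. So $m(t)-m(s)\le C/k$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Existence is given by Proposition \ref{prop:exist}. Let $h_K$ and $h_L$ be smooth even solutions. Then $\mu_K$ and $\mu_L$ are both multiples of $f\,d\theta$. Choose $c>0$ such that $\phi=\ell(ch_L)-\ell(h_K)$ satisfies $\int\phi f\,d\theta=0$, and consider the path \eqref{eq:path} from $K_0=K$ to $K_1=cL$. Since $\mu_{cL}=\mu_L$, we have $m(0)=m(1)=0$. By Proposition \ref{prop:mono}, $m$ vanishes on $[0,1]$. So \eqref{eq:second} gives
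\[
Q_K(z,z)=0,\qquad z=h_K^{-p}\phi=\ell(ch_L/h_K)-\ell(1).
\]
By part (ii), $\lambda_{1,e}(-L_K)>N-p$, and this forces $z$ to be constant. Thus $h_L/h_K$ is constant. The left side of \eqref{eq:MA} is homogeneous of degree $N-p>0$, so $h_L=h_K$.
\end{proof}

\begin{Remark}
By \eqref{eq:first}, Proposition \ref{prop:mono} says that $\ell(V(K_t)^{1/N})$ is concave in $t$. This is the $L_p$-Brunn--Minkowski inequality for $p\in[p_0,1)$. So the local-to-global theorem of \cite{Put} comes out as a by-product.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Since $p<p_0$, there are $K\in\cK^2_{+,e}$ and $z\in C^2_e$ with $Q_K(z,z)>0$. For fixed $z$ this is an open condition on $h=h_K\in C^2_e$, so we may take $h$ smooth. Subtracting a constant from $z$, we may also assume $\bar z=0$.

Put $f=h^{1-p}\sigma(h)$, so that $h$ solves \eqref{eq:MA}, and let $\phi=h^pz$. Then $\int\phi f\,d\theta=0$. Hence the bodies $K_t$ in \eqref{eq:path} are admissible in the sense of Proposition \ref{prop:exist}, and $m(0)=0$. By \eqref{eq:second}, $m'(0)>0$. So \eqref{eq:first} shows that $V(K_t)>V(K)$ for small $t>0$. The maximizer $M$ therefore has $V(M)>V(K)$. It is not a dilate of $K$, because $cK$ is not admissible for $c>1$. Thus the smooth solution given by Proposition \ref{prop:exist} differs from $h$.

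The same argument applies to $h+\tau w$ for any smooth even $w$ and all small $\tau$. Choose $w$ vanishing on some nonempty open set, with $w=0$ and $\nabla^2w=\Id$ at some point. The resulting functions $f_\tau$ agree on that open set and take distinct values at that point. So they are pairwise non-proportional.
\end{proof}

\section{The first even eigenvalue}\label{sec:eigen}

By the first identity in \eqref{eq:parts}, the integrals
\begin{equation}\label{eq:sym}
\int u\,\sigma_h'[v]\,d\theta=V_h''[u,v],\qquad
\int u\,\sigma_h''[v,w]\,d\theta=V_h'''[u,v,w]
\end{equation}
are symmetric in their arguments $u,v,w\in C^2_e$. This is the usual symmetry of mixed volumes. Moreover, if $H=D^2h>0$ and $B=H^{-1/2}(D^2u)H^{-1/2}$, then
\begin{equation}\label{eq:det}
\frac{\sigma_h'[u]}{\sigma(h)}=\tr B,\qquad
\frac{\sigma_h''[u,u]}{\sigma(h)}=(\tr B)^2-\tr(B^2)\le(\tr B)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
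Put $p=p_0$ and $h=h_K$, and suppose that $\lambda_{1,e}(-L_K)=N-p$. The coefficients of $L_K$ are of class $C^\alpha$, so linear elliptic theory provides a nonzero $z\in C^2_e$ with
\[
L_Kz=-(N-p)z,\qquad\bar z=0 .
\]
Fix $u=hz$. For $g\in C^2_e$ near $h$, define $J(g)=NV(g)\,Q_{[g]}(u/g,u/g)$. By \eqref{eq:sigma} and \eqref{eq:Q},
\[
J(g)=\int u\,\sigma_g'[u]\,d\theta+(1-p)\int\frac{u^2}{g}\,\sigma(g)\,d\theta
-\frac{N-p}{NV(g)}\Big(\int u\,\sigma(g)\,d\theta\Big)^2 .
\]
The definition of $p_0$ gives $J\le0$, and $J(h)=0$. So the derivative of $J$ at $h$ vanishes in every direction $w\in C^2_e$. The last term does not contribute, because $\int u\,\sigma(h)\,d\theta=0$. Using \eqref{eq:sym}, we get
\[
0=\int\Big(u\,\sigma_h''[u,w]+(1-p)\big(hz^2\sigma_h'[w]-z^2w\,\sigma(h)\big)\Big)\,d\theta=\int wE\,d\theta,
\]
where
\[
E=\sigma_h''[u,u]+(1-p)\big(\sigma_h'[hz^2]-z^2\sigma(h)\big).
\]
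The function $E$ is even and continuous, so $E\equiv0$.

By \eqref{eq:sigma} and \eqref{eq:det}, $\tr B=nz+L_Kz=-(1-p)z$. At a maximum point of $z^2$ we have $z\ne0$ and $\nabla z=0$, so $L_K(z^2)=2zL_Kz=-2(N-p)z^2$. At this point \eqref{eq:sigma} and \eqref{eq:det} give
\[
\frac{E}{\sigma(h)}\le(1-p)^2z^2+(1-p)\big(n-2(N-p)-1\big)z^2=-(1-p)(N+1-p)\,z^2 .
\]
The right side is negative since $p<1$. This contradicts $E\equiv0$.
\end{proof}

\end{document}
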